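\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ER}{\exists\R}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title{Point Equivalence of Systems of ODEs:\\ Universal Signatures and Computational Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

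\noindent{\bf Mathematics subject classification (MSC2020)}: 53A55, 34C14, 68W30, 68Q17

\begin{abstract}
We show that systems of $m$ ordinary differential equations of order $n\geq 2$ are classified, up to local point transformations, by one explicit list of invariants. Its length is polynomial in $m$ and $n$, and it is the same on every branch of the equivalence problem. For rational systems it follows that the point symmetry algebra can be computed, and linearizability decided, in randomized polynomial time. We also determine the complexity of the equivalence problem itself. Over $\R$ it is complete for the existential theory of the reals. Over $\C$ it is equivalent to deciding whether two rational maps parametrize the same variety.
\end{abstract}

%%%%%
\section{Introduction}
%%%%%

The problem of recognizing when two ordinary differential equations (ODEs) differ only by a change of variables goes back to Lie and Tresse, \cite{Tr}. Cartan's method solves it in principle, \cite{Ca,O}. One attaches a canonical frame to each equation, differentiates its structure functions until no new independent function appears, and compares the relations among the resulting invariants. Canonical frames are known for systems of every size and order, \cite{DKM,F,Kr}. The cost of the remaining steps is much less well understood. With computer algebra implementations in mind, and by analogy with the Karlhede algorithm of general relativity, \cite{Ka}, Milson and Valiquette asked how far the differentiation has to be pushed. By examining the branches of the problem, they proved that for a single second-order equation the answer is order 10, \cite{MV}.

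For systems, a bound on the order no longer controls the cost. A function of $N$ variables has $\binom{N+k}{k}$ derivatives of order at most $k$, so even a bound linear in the dimension leaves exponentially many invariants to compare. A single jet coordinate may already be intractable: the derivative $\partial^m/\partial u^1\cdots\partial u^m$ of $\prod_i\sum_j a_{ij}u^j$ is the permanent of $(a_{ij})$. The computation of symmetries meets a similar obstacle. The algorithms of Reid and Schwarz, \cite{R,Sz}, and the linearization tests of Lyakhov, Gerdt and Michels for scalar equations, \cite{LGM}, complete an overdetermined system to involution. Even for linear systems, the general bounds for such completions are doubly exponential, \cite{CG}. Polynomial-time algorithms exist for symmetries of a prescribed form, such as scalings and translations of ODEs, \cite{HS}, or linear symmetries of a parametrized variety, \cite{BDG}. We know of no such algorithm for the full point symmetry algebra, and of no earlier determination of the complexity of the equivalence problem.

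This paper supplies both, for all systems of order at least two. They rest on a geometric result: it suffices to differentiate the structure functions repeatedly along polynomially many directions, which can be fixed in advance and do not depend on the equation. No branching is needed. The result holds for arbitrary frames, so it also applies to pseudo-Riemannian metrics and affine connections.

Several known ideas enter the proof. The leading parts of the invariants form a module over a polynomial ring, as symbols do in the formal theory of differential equations. We use this module to convert Cartan's rank conditions into identity tests for polynomials with few linearly independent partial derivatives. Explicit test points for such polynomials were found recently, \cite{BLM}; see also \cite{OAI}. Computing iterated derivatives from the power series of a flow is the device behind Sedoglavic's observability test, \cite{Se}. For algebraic plane curves, the comparison of signatures as images of rational maps appears in \cite{DR,KRV}.

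%%%%%
\section{Formulation of the problem and results}
%%%%%

Let $\K$ be $\R$ or $\C$. Maps are smooth in the first case and holomorphic in the second. Write $u_j\in\K^m$ for the $j$th derivative of $u=u_0$ with respect to $x$. We consider systems
\begin{equation}\label{eq:system}
u_n=f(x,u_0,\ldots,u_{n-1}),\qquad m\geq1,\quad n\geq 2,
\end{equation}
where $f$ is defined on an open subset $E$ of the jet space $\mathrm{J}^{n-1}=\K^{mn+1}$. The solutions are the integral curves of
\[
D=\partial_x+u_1\cdot\partial_{u_0}+\cdots+u_{n-1}\cdot\partial_{u_{n-2}}+f\cdot\partial_{u_{n-1}}.
\]
This vector field is annihilated by the $\K^m$-valued contact forms
\[
\theta_j=du_j-u_{j+1}\,dx,\qquad 0\leq j\leq n-1,\quad u_n=f.
\]

\begin{definition}
Two systems $f$, $f'$ are \emph{locally point equivalent} if the prolongation of some local diffeomorphism of $(x,u)$-space maps a non-empty open subset of $E$ onto an open subset of $E'$ and takes solutions to solutions. A system is \emph{linearizable} if it is locally point equivalent to a linear one.
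\end{definition}

In Section \ref{sec:reduction} we attach to $f$ an open set $P_f\subset\K^N$ and a coordinate projection $\pi\colon P_f\to E$. The additional coordinates play the role of the pseudo-group variables in \cite{MV}. As usual, certain ranks are locally constant on an open dense subset of $P_f$, whose points are called \emph{regular} (Definition \ref{def:framed}).

\begin{theorem}\label{thm:signature}
For all $m\geq1$ and $n\geq2$ there is an explicit list of invariants $\Sigma_f\colon P_f\to\K^L$, given by the same formulas in the jets of $f$ for every system \eqref{eq:system}. The integers $N$ and $L$ are bounded by a polynomial in $m$ and $n$, and the following statements hold.
\begin{itemize}
\item[(i)] Near a regular point $w$ the rank of $\Sigma_f$ is constant, and the point symmetry algebra at $\pi(w)$ has dimension $N-\rank\Sigma_f$.
\item[(ii)] Two systems are locally point equivalent if and only if there are regular points at which $\Sigma_f$ and $\Sigma_{f'}$ parametrize the same germ of submanifold of $\K^L$.
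\end{itemize}
\end{theorem}

To speak of complexity we fix an encoding. A \emph{circuit} is a straight-line program that uses variables, integer constants, and the four arithmetic operations. Its \emph{domain}, assumed non-empty, is the set where no divisor vanishes. A system is \emph{rational} if $f$ is given by a circuit and $E$ is its domain. This includes right-hand sides written out as quotients of polynomials. The size of a rational system is the bit length of the circuit plus $m+n$, so that \emph{neither $m$ nor $n$ is fixed}. Running times count bit operations, and randomized algorithms are allowed an exponentially small probability of error.

\begin{theorem}\label{thm:symmetry}
There is a randomized polynomial-time algorithm which, given a rational system,
\begin{itemize}
\item[(i)] computes the dimension of its point symmetry algebra at a generic point;
\item[(ii)] produces a regular point with integer coordinates and the structure constants of the symmetry algebra there, as circuits without variables;
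\item[(iii)] decides whether the system is linearizable.
\end{itemize}
\end{theorem}

Recall that $\ER$ is the class of problems reducible in polynomial time to the solvability of polynomial equations and inequalities over $\R$. It contains NP and is contained in PSPACE, \cite{Cn}, and even in the counting hierarchy, \cite{Me}. By \emph{image equality} we mean the following problem: given circuits for two rational maps into $\C^d$, decide whether their images have the same Zariski closure.

\begin{theorem}\label{thm:complexity}
Consider the problem of deciding whether two rational systems are locally point equivalent.
\begin{itemize}
\item[(i)] Over $\R$ the problem is $\ER$-complete.
\item[(ii)] Over $\C$ it reduces to image equality in deterministic polynomial time, and image equality reduces to it in randomized polynomial time. It is at least as hard as tensor isomorphism. Under the generalized Riemann hypothesis it belongs to the class AM.
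\end{itemize}
All reductions are many-one, and the lower bounds hold already for $n=2$.
\end{theorem}

\begin{remark}
The polynomials in these theorems have large degree, and we have not tried to lower it. In particular, we do not claim that the jet order of $\Sigma_f$ is minimal.
\end{remark}

%%%%%
\section{The geometric setting}
%%%%%

\subsection{The universal signature of a frame}

\begin{definition}\label{def:framed}
A \emph{framed structure} on an $N$-dimensional manifold $P$ is a frame $X_1,\ldots,X_N$ together with a map $\kappa\colon P\to\K^s$ whose components include the structure functions $c_{ij}^l$, defined by $[X_i,X_j]=\sum_l c_{ij}^lX_l$. An \emph{isomorphism} is a local diffeomorphism that preserves the frame and $\kappa$. The components of $X_{i_1}\cdots X_{i_k}\kappa$ are the \emph{invariants of level $k$}, and $\rho_k$ denotes the rank of all invariants of level at most $k$. A point is \emph{regular} if $\rho_0,\ldots,\rho_N$ are constant near it.
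\end{definition}

Since ranks are lower semicontinuous, the regular points form an open dense set. Introduce the polynomial curve $\beta=(\beta_1,\ldots,\beta_N)$ and the rational vectors $v_j$ by
\begin{equation}\label{eq:directions}
\beta_i(t)=\sum_{l=1}^{N^3}\frac{(-1)^{l-1}}{l}\Big(\frac{t}{i}\Big)^l,\qquad v_j=\beta(j),\quad 1\leq j\leq N^4.
\end{equation}
The next statement is a version of the hitting set theorem of \cite{BLM}. Its short proof is recalled in Appendix \ref{apdx:hitting}.

\begin{proposition}\label{prop:hitting}
Let $\varphi\neq0$ be a polynomial on $\K^N$ of degree less than $N$. If $\varphi$ and its partial derivatives of all orders span a space of dimension at most $N$, then $\varphi(v_j)\neq0$ for some $j$.
\end{proposition}

For $v\in\K^N$ put $X_v=\sum_i v^iX_i$. The \emph{universal signature} of a framed structure is
\begin{equation}\label{eq:signature}
\Sigma=(I,X_1I,\ldots,X_NI),\qquad\text{where}\quad
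I=\big(X_{v_j}^{\,k}\kappa\colon\ 0\leq k<N,\ 1\leq j\leq N^4\big).
\end{equation}
It has $s(N+1)N^5$ components. Let $I_{\leq k}$ be the part of $I$ with exponent at most $k$.

\begin{proposition}\label{prop:rank}
At a regular point, $\rank I_{\leq k}=\rho_k$ for all $k<N$, and $\rank\Sigma=\rank I=\rho_N$.
\end{proposition}

\begin{proof}
Near a regular point $w$, let $\Omega_k\subset T^*P$ be spanned by the differentials of the invariants of level at most $k$, and put $\Omega_{-1}=0$. For $k\leq N$ these are subbundles. The Lie derivative $\Lie_i$ along $X_i$ maps sections of $\Omega_k$ to sections of $\Omega_{k+1}$, and these images together with $\Omega_k$ span $\Omega_{k+1}$. Hence the chain is constant from its first repetition onward, and $\Omega_k=\Omega_{N-1}$ for $k\geq N$.

By the Leibniz rule, $\Lie_i$ induces bundle maps $\Omega_k/\Omega_{k-1}\to\Omega_{k+1}/\Omega_k$. They define an endomorphism $\delta_i$ of degree one of the graded vector space
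\[
M=\bigoplus_{k\geq0}M_k,\qquad M_k=(\Omega_k/\Omega_{k-1})_w,\qquad \dim M\leq N.
\]
If $\alpha$ is a section of $\Omega_k$, then
\[
[\Lie_i,\Lie_j]\,\alpha=\sum_l\big(c_{ij}^l\,\Lie_l\alpha+\alpha(X_l)\,dc_{ij}^l\big)
\]
is a section of $\Omega_{k+1}$, because $dc_{ij}^l\in\Omega_0$. Therefore the $\delta_i$ commute. The space $M$ is generated under the $\delta_i$ by the classes $e_a\in M_0$ of the $d\kappa^a$. Moreover, the class of $d(X_v^{\,k}\kappa^a)$ in $M_k$ is $\delta_v^{\,k}e_a$, where $\delta_v=\sum v^i\delta_i$.

Suppose that, for some $k<N$, the vectors $\delta_{v_j}^{\,k}e_a$ do not span $M_k$. Choose a functional $\ell\neq0$ on $M_k$ that annihilates them, and extend it by zero to the other summands. For $e\in M$ consider the polynomial
\[
\varphi_e(v)=\ell\big(\exp(\delta_v)\,e\big).
\]
Since $\partial\varphi_e/\partial v^i=\varphi_{\delta_ie}$, these polynomials form a space of dimension at most $N$ that is closed under differentiation. Now
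\[
\varphi_{e_a}(v)=\frac{1}{k!}\,\ell(\delta_v^{\,k}e_a)=\sum_{|\gamma|=k}\frac{v^\gamma}{\gamma!}\,\ell(\delta^\gamma e_a)
\]
is non-zero for some $a$, because the $\delta^\gamma e_a$ span $M_k$. It vanishes at every $v_j$, which contradicts Proposition \ref{prop:hitting}. By induction on $k$, the components of $dI_{\leq k}$ span $\Omega_k$. The last assertion follows from $\Omega_N=\Omega_{N-1}$.
\end{proof}

Write $\rho=\rho_N$. Near a regular point $w$, the map $\Sigma$ is a submersion onto a $\rho$-dimensional submanifold. We denote the germ of this submanifold at $\Sigma(w)$ by $C_w$.

\begin{proposition}\label{prop:equivalence}
Let $w$, $w'$ be regular points of two framed structures with the same $N$ and $s$. There is an isomorphism taking $w$ to $w'$ if and only if $C_w=C'_{w'}$. Furthermore, evaluation at $w$ identifies the germs of infinitesimal automorphisms with $\ker d\Sigma(w)$, and their bracket becomes
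\begin{equation}\label{eq:bracket}
\Big[\sum a^iX_i,\ \sum b^jX_j\Big]=-\sum c_{ij}^l(w)\,a^ib^jX_l .
\end{equation}
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency we use Cartan's technique of the graph, \cite[Chapter 14]{O}. Near $(w,w')$, the set $Z\subset P\times P'$ on which $\Sigma=\Sigma'$ is the fibre product of two submersions onto $C_w$, and so is a manifold. At a point of $Z$, the vectors $d\Sigma(X_i)$ and $d\Sigma'(X_i')$ are tangent to $C_w$. They have the same $I$-components, since $X_iI=X_i'I'$ on $Z$. As $\rank I=\rank\Sigma$, a tangent vector to $C_w$ is determined by its $I$-components. Thus the fields $X_i+X_i'$ are tangent to $Z$. They span an involutive distribution on $Z$, because the structure functions agree there. The leaf through $(w,w')$ is the graph of an isomorphism.

An infinitesimal automorphism $\xi=\sum a^lX_l$ annihilates $\Sigma$. It commutes with the frame, so that $X_ia^l=-\sum_j c_{ij}^la^j$. Hence it is determined by $\xi(w)$, and \eqref{eq:bracket} holds. Conversely, a vector in $\ker d\Sigma(w)$ is tangent to a curve $w_\epsilon$ in the fibre of $\Sigma$. Take $P'=P$. The leaves through $(w,w_\epsilon)$ give a smooth family of automorphisms, whose derivative at $\epsilon=0$ has the prescribed value at $w$.
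\end{proof}

\subsection{Computing with circuits}

An \emph{identity test} decides whether a circuit computes the zero function. It can be carried out in randomized polynomial time, \cite{IM,Sc}.

\begin{proposition}\label{prop:circuits}
Suppose that functions, matrices and vector fields are given by circuits defined on a set $U$. In polynomial time one can construct circuits, defined on $U$, for
\begin{itemize}
\item[(a)] the determinant of a matrix, and its inverse if it is invertible on $U$;
\item[(b)] the iterated derivative $X^kg$, where $k$ is given in unary.
\end{itemize}
With polynomially many identity tests, one can also find the generic rank of a matrix and a non-zero minor of that size.
\end{proposition}

\begin{proof}
Part (a) follows from the division-free algorithm for the determinant, \cite{B}, and Cramer's rule. For (b), compute the Picard iterates
\[
w_0(t)=w,\qquad w_{i+1}(t)=w+\int_0^tX(w_i(t'))\,dt'\quad \bmod t^{k+1}.
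\]
Then $w_k(t)$ is the flow of $X$ modulo $t^{k+1}$, and $X^kg(w)/k!$ is the coefficient of $t^k$ in $g(w_k(t))$. An operation on truncated series costs $O(k^2)$ operations on coefficients. The only divisors are integers and the divisors of the original circuits at $w$. Finally, the generic rank is found by enlarging a non-zero minor, one row and one column at a time, for as long as possible.
\end{proof}

Part (b) covers partial derivatives. It also covers iterated Lie derivatives of one-forms, viewed as functions on the tangent bundle. Below, these constructions are nested only a bounded number of times, so all circuits have polynomial length. In particular, circuits for the frame and for $\kappa$ yield a circuit for $\Sigma$ in deterministic polynomial time.

%%%%%
\section{The universal reduction}\label{sec:reduction}
%%%%%

We now need a canonical frame for \eqref{eq:system} that has short circuits. The usual normalization proceeds degree by degree and differentiates the previous result at each step, which could multiply the length of the circuits at each step. The two constructions below use only a bounded number of such steps.

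\begin{proposition}\label{prop:reduction}
To every system \eqref{eq:system} one can assign a framed structure on an open set $P_f\subset\K^N$, with a surjective coordinate projection $\pi\colon P_f\to E$. The integers $N$ and $s$ depend only on $m$ and $n$ and are polynomially bounded, and the following statements hold.
\begin{itemize}
\item[(a)] A point equivalence $U\to U'$ lifts naturally to an isomorphism $\pi^{-1}(U)\to\pi^{-1}(U')$.
\item[(b)] Every germ of isomorphism from $P_f$ to $P_{f'}$ is the lift of a unique germ of point equivalence.
\item[(c)] If $f$ is rational, then circuits with domain $P_f$ for the frame and for $\kappa$ can be constructed in polynomial time.
\end{itemize}
\end{proposition}

Applied to flows, (a) and (b) identify the point symmetry algebra at $\pi(w)$ with the infinitesimal automorphisms at $w$. Thus Theorem \ref{thm:signature} follows from Propositions \ref{prop:rank}, \ref{prop:equivalence} and \ref{prop:reduction}, with $\Sigma_f$ given by \eqref{eq:signature}. The proof of Proposition \ref{prop:reduction} splits into two cases, which depend only on $m$ and $n$.

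\subsection{Case I: $n=2$ or $m=1$}

Here we use a partial moving frame, in the spirit of \cite{MV}. Write $y=(x,u)\in\K^{m+1}$. Let $\mathcal F^n$ be the manifold of $n$-jets $j^n_y\chi$ of local diffeomorphisms of $\K^{m+1}$ with $\chi(y)=0$. Its coordinates are $y$ and the derivatives $\chi_\alpha$ with $1\leq|\alpha|\leq n$. Let $P_f$ consist of the pairs $(z,j^n_y\chi)$ such that $z\in E$ lies over $y$ and the prolongation of $\chi$ is defined at $z$. Then
\[
N=(m+1)\binom{m+n+1}{n}+m(n-1),
\]
which is polynomially bounded in the present case.

The map $\chi$ takes $z$ to a jet $(0,U_1,\ldots,U_{n-1})$, and it takes the system to a system $U_n=f^\chi(Y,U_1,\ldots,U_{n-1})$, where $Y=(Y^0,\ldots,Y^m)$. Let $Q$ be the value of $f^\chi$ at that jet. The $U_j$ and $Q$ are functions on $P_f$, and $(j^n_y\chi,U_1,\ldots,U_{n-1})$ are local coordinates.

We first normalize the derivatives of $\chi$ of order $n+1$. For $0\leq l\leq m$ form the $\K^m$-valued Taylor polynomial
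\[
\tau_l(p)=\sum_{|\gamma|\leq n+1}\frac{(p-U_1)^\gamma}{\gamma!}\;
\partial_{U_1}^\gamma\partial_{Y^l}f^\chi(0,U_1,\ldots,U_{n-1}),\qquad p\in\K^m.
\]
Replace $\chi$ by $(\id+T)\circ\chi$, where $T=(T^x,T^u)$ is homogeneous of degree $n+1$. The derivatives of $T$ of order less than $n$ are $O(|Y|^2)$. By the prolongation formula, $\id+T$ therefore changes the coordinates on $\mathrm{J}^{n-1}$ by $O(|Y|^2)$, and it changes $U_n$ by
\[
\partial_v^{\,n}T^u(Y)-U_1\,\partial_v^{\,n}T^x(Y)+O(|Y|^2),\qquad v=(1,U_1).
\]
Terms of higher degree in $T$ would contribute only $O(|Y|^2)$. Hence $\tau=(\tau_l)$ depends only on $z$ and $j_y^{n+1}\chi$, and it changes to $\tau+\Lambda T$, where
\[
(\Lambda T)_l(p)=n!\,\big(\partial_lT^u(1,p)-p\,\partial_lT^x(1,p)\big).
\]

The linear map $\Lambda$ is injective. Indeed, $\Lambda T=0$ means that $\partial_lT(v)$ is parallel to $v$ for all $l$ and $v$. By Euler's identity, $T(v)=h(v)\,v$ for a rational function $h$. Then $h(v)\,\partial v/\partial v^l$ is parallel to $v$ for every $l$, which forces $h=0$. In monomial bases $\Lambda$ is a constant rational matrix, so $\Lambda^t\Lambda$ is invertible. Consequently, at each point of $P_f$ the condition
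\begin{equation}\label{eq:norm1}
\Lambda^t\tau=0
\end{equation}
selects a unique extension $j_y^{n+1}\chi$ of $j^n_y\chi$.

Let $\chi$ represent this extension, and let $\zeta$ be a monomial vector field on $\K^{m+1}$ of degree at most $n$. Put $\chi_t=\chi+t\,\zeta\circ\chi$ and $y_t=\chi_t^{-1}(0)$. Define $X_\zeta$ to be the velocity of $j^n_{y_t}\chi_t$ at $t=0$, with the $U_j$ held fixed. Explicitly,
\begin{equation}\label{eq:frame1}
\dot y=-(d\chi)^{-1}\zeta(0),\qquad
\dot\chi_\alpha=\partial^\alpha(\zeta\circ\chi)(y)+\sum_l\partial_l\partial^\alpha\chi(y)\,\dot y^l .
\end{equation}
The $X_\zeta$ and the coordinate fields $\partial/\partial U_j^a$ form a frame. We let $\kappa$ consist of its structure functions, the $U_j$, and $Q$.

A point equivalence $\psi$ acts by prolongation on $z$ and by $\chi\mapsto\chi\circ\psi^{-1}$. This leaves the transformed system $f^\chi$ unchanged, which proves (a). Conversely, an isomorphism preserves the span of the $\partial/\partial U_j^a$, so it descends locally to $\mathcal F^n$. The one-forms dual to the $X_\zeta$ with $\deg\zeta<n$ are, up to sign, the components of the canonical form of the $n$th order frame bundle $\mathcal F^n$. A local diffeomorphism of $\mathcal F^n$ that preserves the canonical form is locally the lift of a diffeomorphism $\psi$ of the base, \cite{GS}. Since the $U_j$ are preserved, the isomorphism acts on $z$ by the prolongation of $\psi$. Since $Q$ is preserved, $\psi$ is an equivalence. This proves (b).

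For (c), let $\chi$ be the Taylor polynomial of degree $n$, with its centre and coefficients treated as parameters. The functions $U_1,\ldots,U_{n-1},f^\chi$ are obtained by applying powers of the field $(DY^0)^{-1}D$ to $(Y^1,\ldots,Y^m)$. The fields $\partial_{Y^l}$ and $\partial_{U_1^a}$ are columns of an inverse Jacobian matrix. Every derivative in $\tau$ and in \eqref{eq:frame1} has bounded order if $n=2$, and is a product of powers of at most two fields if $m=1$. The solution of \eqref{eq:norm1} is given by $T=-(\Lambda^t\Lambda)^{-1}\Lambda^t\tau$. Thus Proposition \ref{prop:circuits} gives circuits defined on $P_f$. Adding divisions by the functions whose non-vanishing defines $P_f$ makes their domain exactly $P_f$.

\subsection{Case II: $n\geq3$ and $m\geq2$}

Now $\mathcal F^n$ is too large. We use instead the Laguerre--Forsyth normalization of the linearized system, \cite{W}, in a form close to Kry\'nski's, \cite{Kr}. Let
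\[
P_f=\{(z,\lambda,\nu,A)\colon z\in E,\ \lambda\in\K\setminus\{0\},\ \nu\in\K,\ A\in\mathrm{GL}_m(\K)\},\qquad N=m^2+mn+3.
\]
The pair $(\lambda,\nu)$ represents the 1-jet of a vector field $\lambda D$ along the solution through $z$, with $\nu=D\lambda$. The matrix $A$ represents the basis $\eta_0=A\theta_0$ of the span of $\theta_0$. A point equivalence with $D=aD'$ and $\theta_0'=G\theta_0$ lifts by
\[
\lambda'=a\lambda,\qquad\nu'=\nu+\lambda\,Da/a,\qquad A'=AG^{-1}.
\]
The lift preserves $\eta_0$ and the vertical fields
\[
Z_0=\lambda\partial_\lambda+\nu\partial_\nu,\qquad Z_-=\partial_\nu,\qquad Z_C=(CA)\cdot\partial_A\quad(C\in\mathfrak{gl}_m).
\]
It also preserves the class of fields of the form
\[
Z_+=\lambda D+\lambda\nu\,\partial_\lambda+b\,\partial_\nu+B\cdot\partial_A,
\]
where the scalar $b$ and the matrix $B$ are functions on $P_f$.

We first normalize $b$ and $B$. Put $f_j=\partial f/\partial u_j$ and $\theta_n=\sum_{j<n}f_j\theta_j$, so that $\Lie_{Z_+}\theta_j=\lambda\theta_{j+1}$ for $j<n$. Let $\eta_j=\Lie_{Z_+}^{\,j}\eta_0$. By induction,
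\begin{equation}\label{eq:eta}
\eta_j=\lambda^jA\,\theta_j+B_j\,\theta_{j-1}+G_j\,\theta_{j-2}+\cdots,\qquad j\leq n,
\end{equation}
where
\[
B_j=\lambda^{j-1}\Big(jB+\binom j2\nu A\Big),\qquad G_1=0,\qquad G_{j+1}=Z_+(B_j)+\lambda G_j.
\]
Write $\eta_n=\sum_{j<n}K_j\eta_j$. Then $K_{n-1}=0$ if and only if
\[
B=-\frac{n-1}{2}\,\nu A-\frac{\lambda}{n}\,Af_{n-1}.
\]
With this choice, $\partial_\nu B_j=\frac12j(j-n)\lambda^{j-1}A$. The recursion for $G_j$ then gives
\[
K_{n-2}=K_{n-2}\big|_{b\equiv0}-\frac{n^3-n}{12}\,b\,\id .
\]
Thus the invariant conditions $K_{n-1}=0$ and $\operatorname{tr}K_{n-2}=0$ determine $Z_+$.

The form $\eta=(\eta_0,\ldots,\eta_{n-1})$ maps each tangent space onto $W=\K^n\otimes\K^m$. Its kernel consists of the vectors $Z_a$, where $a$ ranges over the space $\fa=\K^3\oplus\mathfrak{gl}_m$ that indexes the linear combinations of $Z_+,Z_0,Z_-,Z_C$. We have
\[
Z_a\,\lrcorner\,d\eta=\Lie_{Z_a}\eta=R(a)\,\eta
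\]
for functions $R(a)$ with values in $\operatorname{End}W$. Give the $j$th copy of $\K^m$ in $W$ the degree $-j$, and give $Z_+,Z_0,Z_C,Z_-$ the degrees $1,0,0,-1$. By \eqref{eq:eta}, $R(a)$ is a constant matrix $R_0(a)$ of the same degree as $a$, plus terms of lower degree. For the four kinds of fields, $R_0(a)$ is
\[
S_+\otimes\id,\qquad \operatorname{diag}(0,1,\ldots,n-1)\otimes\id,\qquad \id\otimes\, C,\qquad S_-\otimes\id .
\]
Here $(S_+q)_j=q_{j+1}$, with last entry zero, and $(S_-q)_j=\frac12j(j-n)q_{j-1}$. One checks that $[S_+,S_-]=\operatorname{diag}(j-\frac{n-1}{2})$. So $S_+$ and $S_-$ generate an irreducible copy of $\mathfrak{sl}_2$ in $\mathfrak{gl}_n$, and $R_0$ identifies $\fa$ with $(\mathfrak{sl}_2\otimes\id)\oplus(\id\otimes\,\mathfrak{gl}_m)$.

It remains to choose a complement to $\ker\eta$. For a right inverse $\sigma\colon W\to TP_f$ of $\eta$, put $\tau(v,v')=d\eta(\sigma v,\sigma v')$. Every other right inverse has the form $v\mapsto\sigma v+Z_{\phi v}$ with $\phi\in\Hom(W,\fa)$. This replacement changes $\tau$ to $\tau+\Lambda\phi$, where
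\[
(\Lambda\phi)(v,v')=R(\phi v)v'-R(\phi v')v.
\]
Let $\Lambda_0$ be defined in the same way from $R_0$. It preserves degrees, while $\Lambda-\Lambda_0$ lowers them.

We claim that $\Lambda_0$ is injective. This is classical, \cite{KN}, and can be seen as follows. Suppose $\Lambda_0\phi=0$, and write $R_0(\phi v)=S(v)\otimes\id+\id\otimes\, C(v)$ with $S(v)\in\mathfrak{sl}_2$. Take $v=p\otimes e$ and $v'=q\otimes e'$, with $p,q$ independent and $e,e'$ independent. Then
\begin{equation}\label{eq:prolongation}
S(v)q\otimes e'+q\otimes C(v)e'=S(v')p\otimes e+p\otimes C(v')e .
\end{equation}
Reducing the first factor modulo $\langle p,q\rangle$ shows that $S(v)q\in\langle p,q\rangle$ for all $q\notin\K p$. As $n\geq3$, it follows that $S(v)$ preserves $\K p$ and is scalar on $\K^n/\K p$. Hence it has an eigenspace of dimension at least $n-1\geq2$. But in an irreducible representation, the eigenspaces of a non-zero element of $\mathfrak{sl}_2$ are lines. So $S$ vanishes on decomposable vectors, and hence identically. Now \eqref{eq:prolongation} gives $C(v)e'=0$ for all $e'\notin\K e$, and $\phi=0$.

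Since $\Lambda_0$ is a rational matrix, $\Lambda_0^t\Lambda$ is block triangular with invertible diagonal part $\Lambda_0^t\Lambda_0$. The condition $\Lambda_0^t\tau=0$ therefore determines $\sigma$. Our frame consists of the $Z_a$ and the $\sigma v$, where $a$ and $v$ run through the standard bases. We let $\kappa$ consist of its structure functions.

Every step was invariant, so (a) holds. An isomorphism preserves $\eta$ and the vertical fields. It descends to a local diffeomorphism from $E$ to $E'$ that preserves the direction of $D$ and the contact system $\theta_0,\ldots,\theta_{n-2}$. Since $m\geq2$, B\"acklund's theorem, \cite[Theorem 4.32]{O}, shows that this map is a prolonged point transformation. The isomorphism agrees with the lift of that transformation, because $A$, $\lambda$ and $\nu$ are recovered from $\eta_0=A\theta_0$, $\pi_*Z_+=\lambda D$ and $Z_+\lambda=\lambda\nu$. This proves (b).

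For (c), compute the $\eta_j$ once with $b\equiv0$ in order to find $b$, and a second time with the correct $b$. Start from the right inverse $\sigma$ annihilated by $dx,d\lambda,d\nu,dA$, and correct it by $\phi=-(\Lambda_0^t\Lambda)^{-1}\Lambda_0^t\tau$. Proposition \ref{prop:circuits} applies to each of these steps, and the domain is adjusted as in Case I. This completes the proof of Proposition \ref{prop:reduction}, and with it that of Theorem \ref{thm:signature}.

%%%%%
\section{Symmetries and linearization}
%%%%%

\subsection{The symmetry algebra}\label{sec:symmetry}

Let $f$ be rational. By Proposition \ref{prop:rank}, the generic rank of $I_{\leq k}$ is the maximum of $\rho_k$. Using identity tests, choose a non-zero minor of $dI_{\leq k}$ of this size for each $k<N$, and let $\Delta$ be the product of these minors. On the Zariski open set
\[
P_f^\circ=\{w\in P_f\colon\Delta(w)\neq0\}
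\]
all the $\rho_k$ attain their maxima, so every point of $P_f^\circ$ is regular.

The symmetry algebra has dimension $N-\rho$ at these points, which proves Theorem \ref{thm:symmetry}(i). The complement of $P_f^\circ$ lies in a hypersurface whose degree is at most exponential in the length of the circuits. By the Schwartz--Zippel lemma, \cite{Sc}, a random integer point with polynomially many bits belongs to $P_f^\circ$ with high probability. At this point, Cramer's rule gives a basis of $\ker d\Sigma_f=\ker dI$, and \eqref{eq:bracket} gives the structure constants. This proves Theorem \ref{thm:symmetry}(ii).

\subsection{Linearization}

Call a point symmetry a \emph{homothety at $z\in E$} if its prolongation vanishes at $z$ and its linear part there induces the identity on $T_zE/\K D$.

\begin{proposition}\label{prop:linear}
A rational system is linearizable if and only if it has a homothety at every point of some non-empty open subset of $E$.
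\end{proposition}

\begin{proof}
A linear system has the homothety $(u-u^z(x))\cdot\partial_u$, where $u^z$ is the solution through $z$.

For the converse, work in a small neighbourhood of the projection of a regular point. All germs of symmetries there come from one finite-dimensional algebra $\g$ of analytic vector fields. It acts on the local space of solutions $\Sol$, of dimension $mn$. For each $t\in\Sol$ some element of $\g$ vanishes at $t$ and has the identity as its linear part. A function annihilated by $\g$ therefore has zero differential, so $\g$ is transitive after we shrink the neighbourhood.

By Poincar\'e's linearization theorem, there are coordinates on $\Sol$ in which one homothety is the Euler field. The image of $\g$ is finite-dimensional and stable under the bracket with this field, so it is spanned by homogeneous fields. Being transitive, it contains all translations. It then contains the Euler field $e_t$ centred at any $t\in\Sol$.

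For $y\in\K^{m+1}$, let $\Sol_y\subset\Sol$ be the codimension $m$ submanifold of solutions through $y$. If $z$ lies on the solution $t$ and over $y$, then $T_t\Sol=T_zE/\K D$ and $T_t\Sol_y=\ker\theta_0(z)$. Since $\Lie_D\theta_0=\theta_1$ is independent of $\theta_0$, the map $z\mapsto T_t\Sol_y$ immerses this solution in the Grassmannian of $T_t\Sol$. The flow of $e_t$ acts trivially on that Grassmannian, and so it fixes the solution $t$ pointwise. Thus $e_t$ is tangent to $\Sol_y$ whenever $t\in\Sol_y$. It follows that $\Sol_y$ is an open piece of an affine subspace.

The direction of $\Sol_y$, as a function of $y$, is an immersion along solutions. It is invariant under the translations in $\g$, whose values at $y$ span a space on which $\theta_0$ has rank $m$. Hence this function has rank exactly one. We may write it as $\ker\Phi(\bar x(y))$, where $D\bar x\neq0$ and $\Phi$ is an $m\times mn$ matrix of rank $m$. Put $\bar u(y)=\Phi(\bar x(y))\,t$ for any $t\in\Sol_y$. The translation by a vector $c$ annihilates $\bar x$ and maps $\bar u$ to $\Phi c$, so $(\bar x,\bar u)$ are coordinates. In these coordinates the solutions are $\bar u=\Phi(\bar x)\,t$. Their $(n-1)$-jets depend linearly and invertibly on $t$, and so the transformed system is linear.
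\end{proof}

Let $\xi$ be an infinitesimal automorphism at $w\in P_f^\circ$, with value $a$. Since $[\xi,X_i]=0$, the coordinate derivative of $\xi$ along $X_i$ at $w$ equals the coordinate derivative $\partial_aX_i$ of $X_i$ along $a$. A homothety at $\pi(w)$ therefore exists exactly when the linear system
\[
dI(a)=0,\qquad\pi_*a=0,\qquad
\theta_j(\pi_*\partial_aX_i)=\theta_j(\pi_*X_i)\quad(1\leq i\leq N,\ 0\leq j<n)
\]
has a solution $a$. This happens on a non-empty open set if and only if the coefficient matrix and the augmented matrix have the same generic rank. Proposition \ref{prop:circuits} now gives Theorem \ref{thm:symmetry}(iii).

%%%%%
\section{The complexity of the equivalence problem}
%%%%%

\subsection{Upper bounds}\label{sec:upper}

Let $f$, $f'$ be rational systems with the same $m$ and $n$, and let $\rho$, $\rho'$ be the generic ranks of their signatures.

\begin{proposition}\label{prop:closure}
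The systems are locally point equivalent over $\C$ if and only if the images of $\Sigma_f$ and $\Sigma_{f'}$ have the same Zariski closure.
\end{proposition}

\begin{proof}
An equivalence lifts to a local biholomorphism $h$ with $\Sigma_{f'}\circ h=\Sigma_f$, and so the closures agree. Conversely, let $V$ be the common closure. It is irreducible, of dimension $\rho=\rho'$. By Chevalley's theorem, $\Sigma_f(P_f^\circ)$ and $\Sigma_{f'}(P_{f'}^\circ)$ share a smooth point of $V$. Both maps parametrize the germ of $V$ at that point, and Theorem \ref{thm:signature} applies.
\end{proof}

Since the circuits for the signatures are constructed deterministically, this is the reduction to image equality. Over $\R$, equality of the closures is not sufficient, and we use the set
\[
Z=\{(w,w')\in P_f^\circ\times P_{f'}^\circ\colon\Sigma_f(w)=\Sigma_{f'}(w')\}.
\]

\begin{proposition}\label{prop:dimension}
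The systems are locally point equivalent over $\K$ if and only if $\rho=\rho'$ and $\dim_\K Z\geq2N-\rho$.
\end{proposition}

\begin{proof}
An equivalence lifts to an isomorphism taking some $w\in P_f^\circ$ to some $w'\in P_{f'}^\circ$. Then $\rho=\rho'$, and near $(w,w')$ the set $Z$ is a fibre product of dimension $2N-\rho$. Conversely, suppose that the conditions hold. As $Z$ is semialgebraic or constructible, it contains a submanifold $Z_0$ of dimension $2N-\rho$. At $(w,w')\in Z_0$, the kernel of the differential of $\Sigma_f$ on $Z_0$ lies in $\ker d\Sigma_f\oplus\ker d\Sigma_{f'}$, which has dimension $2(N-\rho)$. So $\Sigma_f$ has rank at least $\rho$ on $Z_0$. Its image lies in both $C_w$ and $C'_{w'}$, which have dimension $\rho$. The two germs therefore coincide.
\end{proof}

Introduce a variable for each instruction of the circuits, and one for the inverse of each divisor and of each of the two functions $\Delta$. This presents $Z$, without changing its dimension, as the zero set of polynomially many quadratic equations with integer coefficients. We use two theorems of Koiran on deciding whether such a set has dimension at least a given integer. Over $\R$ this problem is in $\ER$, \cite{Ko99}; see also \cite{BC09}. Over $\C$ it is in AM under the generalized Riemann hypothesis, \cite{Ko97}.

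It remains to account for the identity tests that were used to find the ranks and the minors. The class AM is closed under randomized many-one reductions. The class $\ER$ consists of the languages accepted in polynomial time by nondeterministic real-number machines without constants, \cite{BC06}. Such a machine performs an identity test deterministically, by evaluating at integers obtained through repeated squaring, \cite{ABKM}. This proves the upper bounds in Theorem \ref{thm:complexity}.

\begin{corollary}
Consider pseudo-Riemannian metrics or affine connections of arbitrary dimension whose coefficients are given by circuits. The algebra of Killing fields, respectively affine fields, can be computed in randomized polynomial time, in the sense of Theorem \ref{thm:symmetry}(i) and (ii). Local equivalence is in $\ER$ over $\R$ and reduces to image equality over $\C$.
\end{corollary}

\begin{proof}
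On the bundle of linear frames, take the standard horizontal and fundamental vector fields of the connection. For a metric $g$, use the Levi-Civita connection and add the frame components of $g$ to $\kappa$. The analogues of Proposition \ref{prop:reduction}(a) and (b) are classical, and (c) follows from Proposition \ref{prop:circuits}. Sections \ref{sec:symmetry} and \ref{sec:upper} use no other property of the frame.
\end{proof}

\subsection{Explicit hard instances}

Let $F$ be a rational map from $\K^r$ to $\K^d$, given by a circuit and of generic rank $r$. The metric $\sum_i(dF_i)^2$ is generically non-degenerate, since it is positive definite at generic real points. Let $\Gamma_F$ denote its Christoffel symbols. With $q\in\K^r$, define the pairwise distinct functions
\[
c_1=0,\quad c_2=1,\quad c_3=-1,\quad c_4=x,\qquad c_{4+i}=F_i(q)+(i+1)x\quad(1\leq i\leq d).
\]
We associate with $F$ the second-order system
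\begin{equation}\label{eq:gadget}
u_{xx}=\sum_{i=1}^{d+4}\frac{1}{(u_x-c_i)^i},\qquad q_{xx}=-\Gamma_F(q)(q_x,q_x)
\end{equation}
for a scalar $u$ and the vector $q$. Its circuit can be constructed in polynomial time.

\begin{proposition}\label{prop:gadget}
Let $F$ and $G$ be two such maps from $\K^r$ to $\K^d$. Their systems \eqref{eq:gadget} are locally point equivalent if and only if $G\circ h=F$ for some local diffeomorphism $h$ of $\K^r$.
\end{proposition}

\begin{proof}
Such an $h$ is an isometry of the two metrics, and so $(x,u,q)\mapsto(x,u,h(q))$ is an equivalence.

For the converse, let $f$ be the right-hand side of \eqref{eq:gadget}. For a tangent vector $v=(v^x,v^u,v^q)$ at a point of $(x,u,q)$-space, put
\[
A(v)=\big(0,\ (v^x)^2f(x,u,q,v^u/v^x,v^q/v^x)\big).
\]
An arbitrarily parametrized solution satisfies $(\ddot\gamma-A(\dot\gamma))\wedge\dot\gamma=0$. Hence an equivalence $\psi$ satisfies
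\[
\big(\psi_*A(v)+d^2\psi(v,v)\big)\wedge\psi_*v=A'(\psi_*v)\wedge\psi_*v .
\]
This holds for an open set of vectors $v$, and so it is an identity of rational functions of $v$. At a generic base point, the poles of $A(v)\wedge v$ are the hyperplanes $H_i=\{v^u=c_iv^x\}$, and the pole along $H_i$ has order exactly $i$. The term containing $d^2\psi$ is polynomial in $v$. Thus $\psi_*H_i=H_i'$ for all $i$.

The $H_i$ belong to one pencil, with projective parameter $c_i$, and likewise for the $H_i'$. The induced projective map between the pencils fixes the parameters $0,1,-1$, so it fixes all parameters. Therefore $c_i'\circ\psi=c_i$ for every $i$. It follows that $x\circ\psi=x$ and $G\circ\psi^q=F$. Fix $x$ and $u$, and let $h=\psi^q(x,u,\cdot\,)$. Then $G\circ h=F$, and $h$ is a local diffeomorphism wherever $F$ has rank $r$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:complexity}. Deciding whether strict polynomial inequalities $g_1(y)>0,\ldots,g_k(y)>0$ have a common real solution is $\ER$-complete, \cite{SS}. Given such a system, put
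\[
F(y,t)=\big(y,\,g_1(y)-t_1^2,\ldots,g_k(y)-t_k^2\big),\qquad G(y,t)=\big(y,\,t_1^2,\ldots,t_k^2\big).
\]
Both maps are local diffeomorphisms where all $t_i\neq0$. If $y$ satisfies the inequalities, then $F$ and $G$ take the same value at the point with $t_i=\sqrt{g_i(y)/2}$, and we can take $h=G^{-1}\circ F$ near it. Conversely, suppose that $G\circ h=F$ on an open set. At a point of this set with all $t_i\neq0$ we have $g_i(y)\geq t_i^2>0$. By Proposition \ref{prop:gadget}, real equivalence is $\ER$-hard.

Next, let $(F,G)$ be an instance of image equality. Adjoin a common free coordinate to both maps, so that their ranks are positive. If the generic ranks differ, output a fixed pair of inequivalent systems. Otherwise, call the common rank $r$. For each map, choose $r$ variables that carry a non-zero maximal minor of the Jacobian, and give random integer values to the others. With high probability the rank is still $r$, and then the closure of the image is unchanged because it is irreducible. As in Proposition \ref{prop:closure}, the two closures agree exactly when $G\circ h=F$ for a local biholomorphism $h$. Proposition \ref{prop:gadget} completes the reduction.

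Finally, an orbit of an algebraic group is open in its closure. Hence two tensors $T,T'\in\mathbb{Q}^k\otimes\mathbb{Q}^k\otimes\mathbb{Q}^k$ are isomorphic over $\C$ if and only if the maps $(A,B,C)\mapsto(A\otimes B\otimes C)T$ and $(A,B,C)\mapsto(A\otimes B\otimes C)T'$ have the same image closure. So tensor isomorphism is a special case of image equality, and Theorem \ref{thm:complexity} is proved.

\begin{remark}
The comparison of poles also shows that the system $u_{xx}=g(q)/u_x$, $q_{xx}=0$ is linearizable only when $g=0$. A deterministic version of Theorem \ref{thm:symmetry}(iii) would therefore derandomize identity testing. The instances used for the real lower bound are all equivalent over $\C$, and we do not know whether the complex problem is NP-hard.
\end{remark}

%%%%%
\appendix
%%%%%

\section{Proof of Proposition \ref{prop:hitting}}\label{apdx:hitting}

We follow the Wronskian argument of \cite{BLM}, where it is traced back to work of Moura. The polynomial $\beta_i$ in \eqref{eq:directions} is a Taylor polynomial of $b_i(t)=\log(1+t/i)$. The $b_i$ are algebraically independent over $\C$. Indeed, analytic continuation adds to $b=(b_1,\ldots,b_N)$ an arbitrary element of the Zariski dense set $(2\pi\sqrt{-1}\,\mathbb{Z})^N$.

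Let $\varphi_1=\varphi,\varphi_2,\ldots,\varphi_r$, with $r\leq N$, be a basis of the space spanned by $\varphi$ and its derivatives. The functions $\varphi_l(b(t))$ are linearly independent, so their Wronskian is not zero. It is obtained by substituting $v=b(t)$ into
\[
\omega(t,v)=\det\big(\mathcal D^{\,j-1}\varphi_l\big)_{j,l=1}^r,\qquad
\mathcal D=\partial_t+\sum_{i=1}^N\frac{1}{t+i}\,\partial_{v^i}.
\]
Each $\partial_{v^i}$ commutes with $\mathcal D$ and acts nilpotently, hence with trace zero, on the span of the $\varphi_l$. Thus $\omega$ does not depend on $v$. It is a homogeneous polynomial of degree $R=r(r-1)/2$ in the $(t+i)^{-1}$. Consequently $\omega\prod_i(t+i)^R$ is a non-zero polynomial of degree at most $(N-1)R$.

If $\varphi(b(t))$ vanishes to order $h$ at $t=0$, then $\omega$ vanishes to order at least $h-r+1$. Therefore
\[
h\leq(N-1)R+r-1<N^3 .
\]
Since $\beta\equiv b$ modulo $t^{N^3+1}$, the polynomial $\varphi(\beta(t))$ is not zero. Its degree is less than $N^4$, so it cannot vanish at all of $t=1,\ldots,N^4$. \qed

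\end{document}
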